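\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Bogomolov property in finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the ways in which the Bogomolov property for the Weil height can be lost in a finite extension. If $F'/F$ is a finite Galois extension of algebraic fields, then there is a rational representation $V$ of $\Gal(F'/F)$ such that the fixed field of a subgroup $H$ has the Bogomolov property exactly when $V^H=0$. We prove that every representation of every finite group occurs, with an explicit height bound. If $V$ factors through an abelian group, then $F$ can be taken to be Galois over a prescribed number field. In particular the property can be lost in any degree, also over totally imaginary Galois extensions of $\Q$.
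\end{abstract}

\section{Introduction}

Let $h$ be the absolute logarithmic Weil height. Kronecker proved that $h(\alpha)>0$ for every non-zero algebraic number $\alpha$ which is not a root of unity, and the roots of $2$ show that these positive values accumulate at $0$. By Northcott's theorem they cannot do so inside a number field. In a field of infinite degree both things can happen, and Bombieri and Zannier \cite{BZ01} introduced the following notion.

\begin{Definition}
A field $F\subseteq\Qb$ has the \emph{Bogomolov property}, or \emph{property} (B), if there is a $c>0$ such that every $\alpha\in F^*$ with $h(\alpha)<c$ is a root of unity.
\end{Definition}

Property (B) passes to subfields. Its behavior under finite extensions was examined by Amoroso, David and Zannier in \cite{ADZ14}. Table \ref{known} lists the situation for the best known fields with property (B). In it $k$ is a number field and $\Q^{tr}$ is the field of totally real numbers.

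\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
Field $F$ & Finite extensions of $F$ & Reference\\ \hline\hline
bounded local degrees at a prime & all have (B) & \cite{BZ01}\\ \hline
$k^{ab}$ & all have (B) & \cite{AD00}, \cite{AZ00}\\ \hline
$\Gal(F/k)/\text{center}$ of finite exponent & all have (B) & \cite{ADZ14}\\ \hline
$\Q(E_{\rm tor})$, $E/\Q$ an elliptic curve & all have (B) & \cite{Ha13}, \cite{Fr22}\\ \hline
$\Q^{tr}$ & $\Q^{tr}(i)$ lacks (B) & \cite{Sc73}, \cite{AN07}, \cite{ADZ14}\\ \hline
\end{tabular}
\caption{Finite extensions of fields with property (B)}
\label{known}
\end{table}

The extension $\Q^{tr}(i)/\Q^{tr}$ is recorded in \cite{Po15} as the only known one in which (B) is lost. It depends on complex conjugation. So it leaves open whether (B) can be lost over a field without real embeddings, or in an extension of odd degree, and more generally which intermediate fields of a finite extension can keep the property while the others lose it. Our first theorem answers these questions. All representations in this paper are finite dimensional.

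\begin{Theorem}\label{main1}
Let $\Delta$ be a finite group and $\mathcal P$ a set of subgroups of $\Delta$. The following are equivalent.
\begin{itemize}
\item[i)] There is a Galois extension $F'/F$ of subfields of $\Qb$ with group $\Delta$, such that the fixed field of $H\subseteq\Delta$ has property {\rm(B)} if and only if $H\in\mathcal P$.
\item[ii)] There is a representation $V$ of $\Delta$ over $\Q$ with $\mathcal P=\{H\mid V^H=0\}$.
\item[iii)] For every Galois extension $K/k$ of number fields with group $\Delta$ there is an algebraic extension $F/k$ with $F\cap K=k$, such that $FK/F$ is as in i).
\end{itemize}
\end{Theorem}

For instance, the groups for which (B) can fail in $F'$ and hold in every smaller intermediate field are those which act freely and linearly on a sphere.

The fields $F$ which we construct for Theorem \ref{main1} are in general not Galois over $k$. If $\Delta$ is abelian, we can find Galois extensions as well. In the cyclic case this reads as follows, where $\Aff(\Z_p)=\Z_p\rtimes\Z_p^*$.

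\begin{Theorem}\label{main2}
Let $K/k$ be a cyclic extension of number fields. There are a prime $p$, a Galois extension $F/k$ with group $\Aff(\Z_p)$ and $F\cap K=k$, and an explicit constant $c>0$, such that the following holds for every finite extension $F'$ of $F$. If $K\subseteq F'$, then $F'$ does not have property {\rm(B)}. Otherwise $F'$ contains only finitely many elements of height at most $c$.
\end{Theorem}

For non-abelian $\Delta$ we do not determine which sets $\mathcal P$ occur with $F/k$ Galois. Proposition \ref{limit} shows that this would require small points of a different kind from ours.

Our fields are generated by division points of a torus over $k$ which splits over $K$. Twists were used by Pottmeyer \cite[Example 5.7]{Po15} to show that the analogue of (B) for the N\'eron-Tate height can be lost in a quadratic extension. We also need to locate the small points in a tower of $p$-power radicals. This is a special case of a conjecture of R\'emond. The first result on it is due to Amoroso \cite{Am16}, and it was extended by Plessis \cite{Pl22} and by Conti, Del Corso, Plessis and Terracini \cite{CDPT26}. The results of \cite{CDPT26} would suffice for our qualitative statements. We include a direct proof for the towers we use, following the descent of these papers, because it gives an explicit constant which does not depend on $F'$.

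Explicit versions of both theorems are stated as Theorems \ref{general} and \ref{galois}. Section \ref{twists} attaches a representation to a finite Galois extension and explains how twists produce small points. Section \ref{calculations} contains four lemmas on Kummer theory and ramification. The main results are proved in Section \ref{proofs}, and Section \ref{corollaries} gives consequences and examples.

\section{Heights and twisted tori}\label{twists}

For $F\subseteq\Qb$ we write $G_F=\Gal(\Qb/F)$. The height is Galois invariant and satisfies $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^n)=|n|h(\alpha)$. Hence it induces a norm on $\Qb^*\otimes\Q$, a point of view developed in \cite{AV09}.

Let $F'/F$ be a finite Galois extension with group $\Delta$. For $x=\sum x_\delta\delta$ in $\Q[\Delta]$ put $\|x\|=\sum|x_\delta|$. If $x\in\Z[\Delta]$ and $\alpha\in F'^*$, put $\alpha^x=\prod\delta(\alpha)^{x_\delta}$. Then
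\begin{equation}\label{groupring}
\delta(\alpha^x)=\alpha^{\delta x}\qquad\text{and}\qquad h(\alpha^x)\le\|x\|\,h(\alpha).
\end{equation}
We denote the class of $\alpha$ in the $\Q[\Delta]$-module $F'^*\otimes\Q$ by $[\alpha]$.

\begin{Definition}
An irreducible representation $U$ of $\Delta$ over $\Q$ is \emph{small} for $F'/F$ if there are $\alpha\in F'^*$ of arbitrarily small positive height such that $[\alpha]$ lies in the $U$-isotypic part of $F'^*\otimes\Q$.
\end{Definition}

\begin{Proposition}\label{necessary}
Let $V$ be the direct sum of the small representations for $F'/F$. The fixed field $F'^H$ of a subgroup $H\subseteq\Delta$ has property {\rm(B)} if and only if $V^H=0$.
\end{Proposition}

\begin{proof}
Let $e_U\in\Q[\Delta]$ be the central idempotent of the irreducible representation $U$. Choose $N\ge1$ with $Ne_U\in\Z[\Delta]$ for all $U$.

Assume that $\alpha_j\in F'^H$ satisfy $0<h(\alpha_j)\to0$. As $\sum_Ue_U=1$, there is a $U$ with $e_U[\alpha_j]\ne0$ for infinitely many $j$. The numbers $\alpha_j^{Ne_U}$ and \eqref{groupring} show that $U$ is small. The vectors $e_U[\alpha_j]$ are fixed by $H$, so $U^H\neq0$.

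Conversely, let $U$ be small with $U^H\ne0$, and let $\alpha$ be as in the definition. The module $\Q[\Delta][\alpha]$ is a non-zero sum of copies of $U$. Hence it is not annihilated by $\sum_{\eta\in H}\eta$. So for some $\delta\in\Delta$ the norm $\prod_{\eta\in H}\eta\delta(\alpha)\in F'^H$ is not a root of unity. Its height is at most $|H|h(\alpha)$, which can be made arbitrarily small.
\end{proof}

We turn to the construction of small points. Let $K/k$ be a Galois extension of number fields with group $\Delta$. For a field $F'\supseteq k$ let
\[
H(F')=\Gal(K/K\cap F')
\]
be the image of $G_{F'}$ in $\Delta$. Let $X$ be a left ideal of $\Z[\Delta]$, and let $a\in K^*$ be such that $a^x$ is not a root of unity for any $x\in X\setminus\{0\}$. The map $x\mapsto a^x$ is a $k$-rational point of the torus with character group $X$. For a $\Delta$-stable group $X'$ with $X\subseteq X'\subseteq X\otimes\Q$ we define the set of division points
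\[
D(X')=\{\psi\in\Hom(X',\Qb^*)\mid \psi(x)=a^x\text{ for all }x\in X\}.
\]
As $\Qb^*$ is divisible, $D(X')$ is non-empty. It is a torsor under $\Hom(X'/X,\Qb^*)$. The group $G_k$ acts compatibly on both sets by
\[
(g\psi)(x)=g\bigl(\psi(g^{-1}x)\bigr),
\]
where $G_k$ acts on $X'$ through $\Delta$.

\begin{Proposition}\label{smallpoints}
Let $F'\supseteq k$ be a field such that $G_{F'}$ fixes some $\psi\in D(X')$. If the group of $H(F')$-invariants in $X'$ is not finitely generated, then $F'$ does not have property {\rm(B)}.
\end{Proposition}

\begin{proof}
For an invariant $x\neq 0$ we have $\psi(x)\in F'$. Choose $N\geq 1$ with $Nx\in X$. From $\psi(x)^N=a^{Nx}$ we get $0<h(\psi(x))\le\|x\|h(a)$. A discrete subgroup of $\mathbb R[\Delta]$ is finitely generated, so $\|x\|$ can be arbitrarily small.
\end{proof}

\section{Auxiliary calculations}\label{calculations}

In this section $p$ is an odd prime. We begin with a standard fact from Kummer theory.

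\begin{Lemma}\label{kummer}
Let $K$ be a field of characteristic $0$ which does not contain $\mu_p$. Let $\Gamma\subseteq K^*$ be a finitely generated free group with $\Gamma\cap(K^*)^p=\Gamma^p$, and let $A/K$ be an abelian extension containing $\mu_{p^\infty}$. Then the Kummer map from the absolute Galois group of $A$ to $\Hom(\Gamma,\Z_p(1))$ is surjective.
\end{Lemma}

\begin{proof}
The image is a $\Z_p$-submodule. By Nakayama's lemma and Kummer duality it suffices to show that no $\gamma\in\Gamma\setminus\Gamma^p$ is a $p$-th power in $A$. The polynomial $T^p-\gamma$ is irreducible over $K$. A root in $A$ would generate a Galois extension of degree $p$, and this extension would contain $\mu_p$. This contradicts $1<[K(\mu_p):K]<p$.
\end{proof}

We use the upper ramification groups $G^t$ as in \cite[Chapter IV]{Se79}. For a finite Galois extension $N/\Q_p$ let $u(N)$ be the largest $t\ge0$ with $\Gal(N/\Q_p)^t\ne1$, and put $u(N)=0$ if $N$ is unramified. The upper numbering is compatible with quotients, so $u(N_1N_2)=\max\{u(N_1),u(N_2)\}$. Moreover $u(\Q_p(\mu_{p^r}))=r-1$ for $r\ge1$ (see \cite[IV \S4]{Se79}). The ramification groups of radical extensions were computed by Viviani \cite{Vi04}. We only need the last jump.

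\begin{Lemma}\label{jump}
Let $s\ge1$, $b\in\Q_p^*$ and $N=\Q_p(\mu_{p^s},b^{1/p^s})$. Then $u(N)\le s+\frac1{p-1}$, with equality if $p\nmid\ord_p(b)$.
\end{Lemma}

\begin{proof}
If $p\nmid\ord_p(b)$, we can replace $b$ by a uniformizer without changing $N$. By Lemma \ref{kummer}, $G=\Gal(N/\Q_p)$ is then the full affine group of $\Z/p^s\Z$. The complex permutation representation on the roots of $T^{p^s}-b$ is the sum of the one on the roots of $T^{p^{s-1}}-b$ and a representation $\rho$ of dimension $p^{s-1}(p-1)$. The restriction of $\rho$ to the translations is the sum of all characters of exact order $p^s$, and $G$ permutes these transitively. It follows that $\rho$ is irreducible and faithful.

The Eisenstein polynomial $T^{p^s}-b$ has discriminant of valuation $(s+1)p^s-1$. By the conductor-discriminant formula, $\rho$ has Artin conductor
\[
(s+1)p^s-sp^{s-1}=\Bigl(s+1+\frac1{p-1}\Bigr)\dim\rho .
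\]
This conductor also equals $\int_{-1}^\infty\codim\rho^{G^t}\,dt$ (see \cite[VI \S2]{Se79}). Since $G^t$ is normal, $\rho^{G^t}=0$ whenever $G^t\ne1$. So the integral is $(1+u(N))\dim\rho$, and we get the equality. The general inequality follows because the uniformizers generate $\Q_p^*$.
\end{proof}

From now on $p$-adic valuations $v$ are normalized by $v(p)=1$.

\begin{Lemma}\label{congruence}
Let $N/\Q_p$ be a finite Galois extension with group $G$. Let $0\le t_0<t_1$, and assume $|G^t|\le q$ for all $t>t_0$. Then $v(\tau x-x)\ge(t_1-t_0)/q$ for all $\tau\in G^{t_1}$ and all integral $x\in N$.
\end{Lemma}

\begin{proof}
Let $e=|G^0|$ be the ramification index. In the lower numbering $G^{t_1}$ is the group $G_j$ with $j=\int_0^{t_1}e|G^t|^{-1}dt\ge e(t_1-t_0)/q$. Every $\tau\in G_j$ satisfies $v(\tau x-x)\ge(j+1)/e$.
\end{proof}

The last lemma is the usual passage from a congruence to a height bound, as in \cite{AD00} and \cite{ADZ14}.

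\begin{Lemma}\label{product}
Let $K$ be a number field of degree $d$, let $\mathfrak p$ be a prime of $K$ with $K_{\mathfrak p}=\Q_p$, and let $L/K$ be a finite Galois extension. Let $\tau\in\Gal(L/K)$ lie in the decomposition group of every place $w\mid\mathfrak p$ of $L$, and assume
\[
v_w(\tau x-x)\ge\frac1{p^2(p-1)}
\]
for all such $w$ and all $w$-integral $x\in L$. If $\beta\in L^*$ and $h(\beta)<\frac{\log(p/2)}{2p^{d+2}}$, then $\tau\beta/\beta\in\mu_{p^\infty}$.
\end{Lemma}

\begin{proof}
For integral $x,x'$ we have $v(x^p-x'^p)\ge\min\{p\,v(x-x'),\,1+v(x-x')\}$. Starting from the assumed bound, three applications give a valuation of at least $1$, and each further one raises this bound by $1$. Put $y=\beta^{p^{d+2}}$. Applying this to $\beta$ or to $\beta^{-1}$, we find
\[
|\tau y-y|_w\le p^{-d}\max\{1,|y|_w\}\max\{1,|\tau y|_w\}\qquad\text{for all }w\mid\mathfrak p .
\]
At the other finite places this holds with $1$ instead of $p^{-d}$, and at the infinite places with $2$. The local degrees of the places $w\mid\mathfrak p$ add up to $[L:\Q]/d$. If $\tau y\ne y$, the product formula gives $\log p\le\log2+2p^{d+2}h(\beta)$, contrary to our assumption.
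\end{proof}

\section{Proof of the main results}\label{proofs}

In this section $K/k$ is a Galois extension of number fields with group $\Delta$, we put $d=[K:\Q]$, and $V\ne0$ is a representation of $\Delta$ over $\Q$.

\begin{Theorem}\label{general}
Let $p$ be an odd prime which splits completely in $K$, and put $c=p^{-d-4}$. There is an algebraic extension $F/k$ with $F\cap K=k$ such that for every finite extension $F'/F$ we have:
\begin{itemize}
\item[i)] If $V^{H(F')}\ne0$, then $F'$ does not have property {\rm(B)}.
\item[ii)] If $V^{H(F')}=0$, then only finitely many $\alpha\in F'$ satisfy $h(\alpha)\le c$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{galois}
Assume that $\Delta$ acts on $V$ through an abelian quotient, and that $V$ has $n$ non-isomorphic irreducible constituents. Let $p_1<\dots<p_n$ be odd primes, congruent to $1$ modulo $|\Delta|$, which split completely in $K$. Put $c=p_n^{-d-4}$. Then there is a Galois extension $F/k$ with group $\prod_i\Aff(\Z_{p_i})$ and $F\cap K=k$, such that i) and ii) of Theorem \ref{general} hold for every finite extension $F'/F$.
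\end{Theorem}

Such primes exist, since infinitely many primes split completely in $K(\mu_{|\Delta|})$. Multiplicities in $V$ do not affect either statement. So we may assume that $V$ is multiplicity free, and regard it as a left ideal of $\Q[\Delta]$.

We fix the following data for both proofs. Write $V=V_1\oplus\dots\oplus V_n$, where $n=1$ and $p_1=p$ for Theorem \ref{general}, and the $V_i$ are irreducible for Theorem \ref{galois}. Put $X_i=V_i\cap\Z[\Delta]$. Choose a prime $\mathfrak p_i\mid p_i$ of $K$, and an $a_i\in K^*$ which has order $1$ at $\mathfrak p_i$ and order $0$ at all other primes dividing $p_1\cdots p_n$. The primes $\delta\mathfrak p_i$, $\delta\in\Delta$, are distinct, so
\begin{equation}\label{orders}
\ord_{\delta\mathfrak p_i}(a_i^x)=x_\delta\qquad\text{for all }x\in\Z[\Delta].
\end{equation}
Hence $\Gamma_i=\{a_i^x\mid x\in X_i\}$ is isomorphic to $X_i$. Since $X_i\cap p_i\Z[\Delta]=p_iX_i$, we also have:
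\begin{equation}\label{primitive}
\text{if }b\in\Gamma_i\setminus\Gamma_i^{p_i},\text{ then }p_i\nmid\ord_{\mathfrak p}(b)\text{ for some prime }\mathfrak p\mid p_i\text{ of }K.
\end{equation}
In particular Lemma \ref{kummer} applies to $\Gamma_i$ and $p_i$. Let $R_i$ be the group of all $\gamma\in\Qb^*$ with $\gamma^{p_i^s}\in\Gamma_i$ for some $s$, and put $R=R_1\cdots R_n$.

\begin{Proposition}\label{cosets}
For every number field $M\supseteq K$, the elements of $M(R)^*$ of height at most $c=p_n^{-d-4}$ lie in finitely many cosets of $R$.
\end{Proposition}

\begin{proof}
We may assume that $M/K$ is Galois. For $s\ge0$ let $\Gamma_i^{1/p_i^s}$ be the group of all $p_i^s$-th roots of elements of $\Gamma_i$. Then $R_i$ is the increasing union of the groups
\[
R_i(2s)=\mu_{p_i^{s+1}}\Gamma_i^{1/p_i^s},\qquad R_i(2s+1)=\mu_{p_i^{s+2}}\Gamma_i^{1/p_i^s}.
\]
Let $C_i$ be the sum of the heights of a basis of $\Gamma_i$. Every class in $R_i/R_i(2s)$ has a representative of height at most $C_ip_i^{-s}$. As $\frac12\log(p/2)>p^{-2}$ for $p\ge3$, we can choose $s_0\ge1$ such that
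\begin{equation}\label{slack}
c+\sum_jC_jp_j^{-s_0}<\frac{\log(p_i/2)}{2p_i^{d+2}}\qquad\text{for all }i,
\end{equation}
and such that $u(M_w)\le s_0$ for all places $w$ of $M$ dividing $p_1\cdots p_n$.

Let $\alpha\in M(R)^*$ with $h(\alpha)\le c$. Choose $m_1,\dots,m_n\ge2s_0$ with minimal sum such that the coset $\alpha R$ meets the field
\[
L=M\bigl(R_1(m_1),\dots,R_n(m_n)\bigr).
\]
Take $\beta\in\alpha R\cap L$. After multiplying it by an element of $\prod_iR_i(2s_0)$, we may assume that $h(\beta)$ is at most the left hand side of \eqref{slack}. We claim that all $m_i$ equal $2s_0$. Then $\beta$ has bounded height in a fixed number field, and the proposition follows from Northcott's theorem.

Assume that $m=m_i>2s_0$ for some $i$, and write $p=p_i$. Define $L'$ like $L$, with $m-1$ instead of $m_i$. Both fields are Galois over $K$. The group $Q=R_i(m)/R_i(m-1)$ is a finite $\mathbb F_p$-vector space, and the Kummer pairing $(\tau,\gamma)\mapsto\tau\gamma/\gamma$ embeds $\Gal(L/L')$ in $\Hom(Q,\mu_p)$. We will find $\gamma\in R_i(m)$ with $\beta/\gamma\in L'$, which contradicts the minimality.

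\emph{Step 1: ramification.} Put $u_{2s}=s+\frac1{p-1}$ and $u_{2s+1}=s+1$, so that $u_m-u_{m-1}\ge\frac1{p-1}$. Let $w\mid p$ be a place of $L$, with decomposition group $G_w=\Gal(L_w/\Q_p)\subseteq\Gal(L/K)$. For $j\ne i$ the extension $K(R_j)/K$ is unramified above $p$. So Lemma \ref{jump} and the choice of $s_0$ give $u(L'_w)\le u_{m-1}$. Therefore
\begin{equation}\label{layer}
G_w^t\subseteq\Gal(L_w/L'_w)\subseteq\Gal(L/L')\qquad\text{for }t>u_{m-1}.
\end{equation}
Moreover $[L_w:L'_w]\le p^2$. This is clear for odd $m$. For $m=2s$ it holds because the image of $\Gamma_i$ in $\Q_p^*/(\Q_p^*)^{p^s}\cong(\Z/p^s\Z)^2$ is generated by two elements. Put $I_w=G_w^{u_m}$. By Lemma \ref{congruence}, every $\tau\in I_w$ satisfies
\begin{equation}\label{close}
v_w(\tau x-x)\ge\frac1{p^2(p-1)}\qquad\text{for all $w$-integral }x\in L.
\end{equation}

\emph{Step 2: the group $I_w$ only depends on the prime of $K$ below $w$.} The group $\Gal(L/K)$ acts on $Q$ by scalars. Indeed, for odd $m$ the group $Q$ is cyclic, and for even $m$ the action is trivial. It also acts on $\mu_p$ by scalars. Hence every subgroup of $\Gal(L/L')$ is normal in $\Gal(L/K)$. The groups $I_w$ above a given prime of $K$ are conjugate, so they are equal.

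\emph{Step 3: the groups $I_w$, $w\mid p$, generate $\Hom(Q,\mu_p)$.} By duality we must show that every $\gamma\in R_i(m)\setminus R_i(m-1)$ is moved by some $I_w$. By \eqref{layer} we may change $\gamma$ by an element of $R_i(m-1)$. If $m=2s+1$, we may thus assume that $\gamma$ is a primitive $p^{s+2}$-th root of unity. It is moved by $I_w$, since $u(\Q_p(\gamma))=s+1=u_m$. If $m=2s$, we may assume that $b=\gamma^{p^s}$ lies in $\Gamma_i\setminus\Gamma_i^p$. Choose $\mathfrak p$ as in \eqref{primitive} and $w\mid\mathfrak p$. By Lemma \ref{jump}, $I_w$ acts non-trivially on $\Q_p(\mu_{p^s},\gamma)$. It fixes $\mu_{p^s}$, so it moves $\gamma$. In particular $\Gal(L/L')=\Hom(Q,\mu_p)$.

\emph{Step 4: descent.} Let $\tau\in I_w$. By Step 2, \eqref{close} and \eqref{slack} we can apply Lemma \ref{product}. So $\tau\beta=\zeta\beta$ with $\zeta\in\mu_{p^\infty}$. Since $\tau$ fixes $\mu_p$, we have $\tau\zeta=\zeta^\ell$ for an integer $\ell\equiv1\bmod p$. From $\tau^p=1$ we get $\zeta^{1+\ell+\dots+\ell^{p-1}}=1$. As $p$ is odd, this exponent is congruent to $p$ modulo $p^2$, and so $\zeta^p=1$. By Step 3 it follows that $\beta^p\in L'$. Thus $\tau\mapsto\tau\beta/\beta$ is a homomorphism $\Gal(L/L')\to\mu_p$. Again by Step 3, it has the form $\tau\mapsto\tau\gamma/\gamma$ with $\gamma\in R_i(m)$. Then $\beta/\gamma\in L'$, as desired.
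\end{proof}

We record how this proposition will be used.

\begin{Corollary}\label{criterion}
Let $k\subseteq F\subseteq K(R)$, and let $F'/F$ be a finite extension with $V^{H(F')}=0$. If $F'\cap\mu_{p_i^\infty}$ is finite for each $i$, then only finitely many $\alpha\in F'$ satisfy $h(\alpha)\le c$.
\end{Corollary}

\begin{proof}
We have $F'\subseteq M(R)$ for some number field $M$. By Proposition \ref{cosets} it suffices to show that the group $F'\cap R$ is finite. Let $\gamma\in F'\cap R$. A power of $\gamma$ equals $\prod_ia_i^{x_i}$ with $x_i\in X_i$, and this number is fixed by $H(F')$. By \eqref{orders} each $x_i$ is fixed by $H(F')$, and hence is zero. So $\gamma$ lies in the torsion subgroup $\prod_i\mu_{p_i^\infty}$ of $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Here $n=1$ and we drop the index. Put $X'=X[1/p]$, choose $\psi\in D(X')$, and let $F$ be the fixed field of the stabilizer of $\psi$ in $G_k$. The values of $\psi$ lie in $R$, so $F\subseteq K(R)$.

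Let $A=K(\mu_{p^\infty})$. The set $D(X')$ is a torsor under $\Hom(X'/X,\Qb^*)=\Hom(\Gamma,\Z_p(1))$, and $G_A$ acts on it through the Kummer map. By Lemma \ref{kummer} this action is transitive. Hence $G_k=G_AG_F$, which means that $F$ and $A$ are linearly disjoint over $k$. In particular $F\cap K=k$, and every finite extension $F'$ of $F$ contains only finitely many elements of $\mu_{p^\infty}$. Now ii) follows from Corollary \ref{criterion}.

If $V^{H(F')}\ne0$, then $X$ contains a non-zero invariant $x$, and the invariants of $X'$ contain $\Z[1/p]x$. So i) follows from Proposition \ref{smallpoints}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{galois}]
This time we only divide along a $p_i$-adic eigenline. Since $p_i\equiv1\bmod|\Delta|$ and $\Delta$ acts through an abelian quotient, $X_i\otimes\Z_{p_i}$ is a direct sum of $\Delta$-stable submodules of rank one. Let $Y_i$ be one of them, and let $\chi_i:\Delta\to\mu_{p_i-1}\subseteq\Z_{p_i}^*$ be its character. Let $X_i'\subseteq X_i[1/p_i]$ be the preimage of
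\[
Y_i\otimes\Q_{p_i}/\Z_{p_i}\subseteq X_i\otimes\Q_{p_i}/\Z_{p_i}=X_i[1/p_i]/X_i .
\]
The group $X'_i$ is $\Delta$-stable and not finitely generated.

The set $D(X_i')$, formed with $a_i$, is a torsor under $\Hom(X_i'/X_i,\Qb^*)\cong\Z_{p_i}$. On this group $G_k$ acts by $\kappa_i\chi_i^{-1}$, where $\kappa_i$ is the $p_i$-adic cyclotomic character. After choosing base points, the actions on the sets $D(X_i')$ give a continuous homomorphism
\[
\rho:G_k\longrightarrow\prod_i\Aff(\Z_{p_i})
\]
with linear parts $\kappa_i\chi_i^{-1}$. Let $F$ be the fixed field of $\ker\rho$. It is Galois over $k$ and contained in $K(R)$.

We claim that the restriction of $\rho$ to $G_K$ is already surjective. On $G_K$ the linear part is $(\kappa_i)_i$, and it is surjective because the $p_i$ are unramified in $K$. Let $A$ be the field generated over $K$ by all $\mu_{p_i^\infty}$. Every homomorphism $X_i'/X_i\to\Qb^*$ extends to $X_i[1/p_i]/X_i$. So by Lemma \ref{kummer} the group $G_A$ maps onto each translation group $\Z_{p_i}$. The primes are distinct, so it maps onto their product. This proves the claim. It follows that $F/k$ has the stated Galois group and that $G_k=G_KG_F$. Hence $F\cap K=k$.

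Let $F'/F$ be finite and $H=H(F')$. Each $V_i^H$ is a subrepresentation of $V_i$, so it is $0$ or $V_i$. If $V^H\ne0$, then $H$ acts trivially on some $X_i'$, and i) follows from Proposition \ref{smallpoints}. If $V^H=0$, then every $\chi_i$ is non-trivial on $H$, and hence non-trivial modulo $p_i$. On $G_F$ we have $\kappa_i=\chi_i$. Therefore $F'$ contains no primitive $p_i$-th root of unity, and ii) follows from Corollary \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
In Theorem \ref{main1}, i) implies ii) by Proposition \ref{necessary}. Assume ii). If $V=0$, then iii) holds with $F=k$. Otherwise take $F$ from Theorem \ref{general}. The fixed field of $H$ in $FK$ is $FK^H$, and $H(FK^H)=H$. So iii) holds. Finally iii) implies i), since every finite group is the Galois group of an extension of number fields.

For Theorem \ref{main2}, apply Theorem \ref{galois} to the faithful irreducible rational representation $V$ of the cyclic group $\Delta$. Here $V^H\ne0$ if and only if $H=1$, and $H(F')=1$ if and only if $K\subseteq F'$.
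\end{proof}

\section{Corollaries and further results}\label{corollaries}

We first note that any non-trivial extension of number fields can destroy property (B).

\begin{Corollary}
Let $K_0/k$ be an extension of number fields with $K_0\ne k$. There is an algebraic extension $F/k$ with property {\rm(B)}, linearly disjoint from $K_0$, such that $FK_0$ does not have property {\rm(B)}.
\end{Corollary}

\begin{proof}
Let $K$ be the Galois closure of $K_0/k$ and $H=\Gal(K/K_0)$. Let $V$ be the kernel of the sum map $\Q[\Delta/H]\to\Q$. Then $V^\Delta=0$. As $H$ has at least two orbits on $\Delta/H$, we have $V^H\ne0$. Now apply Theorem \ref{general}.
\end{proof}

Every number field has cyclic extensions of every degree. So Theorem \ref{main2} gives the following.

\begin{Corollary}\label{degree}
Let $k$ be a number field and $m\ge2$. There is a Galois extension $F/k$ with group $\Aff(\Z_p)$, for some prime $p$, such that all extensions of $F$ of degree less than $m$ have property {\rm(B)}, and exactly one extension of degree $m$ does not.
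\end{Corollary}

\begin{Remark}
The group $\Aff(\Z_p)$ is a metabelian $p$-adic Lie group of dimension two. It cannot be replaced by an abelian group or by a $p$-adic Lie group of dimension one. In those cases every finite extension of $F$ is abelian over a number field, and so it has property (B) by \cite{AZ00}. In the language of \cite{AT24}, the embedding $\Aff(\Z_p)\subseteq\mathrm{GL}_2(\Z_p)$ gives a Galois representation with property (B) whose restriction to an open subgroup does not have it.
\end{Remark}

A non-zero representation is called \emph{fixed point free} if no element $\delta\ne1$ fixes a non-zero vector.

\begin{Corollary}\label{top}
Let $\Delta$ be a finite group. There is a Galois extension $F'/F$ with group $\Delta$ in which $F'$ is the only intermediate field without property {\rm(B)} if and only if $\Delta$ has a fixed point free complex representation.
\end{Corollary}

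\begin{proof}
By Theorem \ref{main1} such an extension exists if and only if $\Delta$ has a fixed point free representation over $\Q$. The Galois conjugates of a fixed point free complex representation are fixed point free, and a multiple of their sum is defined over $\Q$.
\end{proof}

These groups are classified (see \cite[Chapter 6]{Wo11}), and they are also the groups without a norm relation in the sense of \cite{BFHP22}. They include the cyclic groups, the quaternion group and $\mathrm{SL}_2(\mathbb F_5)$, but not $(\Z/2\Z)^2$ or $S_3$.

\begin{Example}
Take $k=\Q$, $K=\Q(\sqrt7)$, $\Delta=\{1,\delta\}$ and $V=\Q(1-\delta)$. The prime $p=3$ splits in $K$, and we can use $a=2+\sqrt7$. Then $\Gamma$ is generated by $b=a/\delta(a)=-(11+4\sqrt7)/3$, and $b+b^{-1}=-22/3$. An element $g\in G_\Q$ lies in the kernel of $\rho$ if and only if $g(z)=z^{\chi(g)}$ for all $3$-power roots $z$ of $b$, that is, if and only if it fixes all the numbers $z+z^{-1}$. So the field $F$ of Theorem \ref{galois} is generated by the iterated preimages of $-22/3$ under the Chebyshev polynomial $T^3-3T$. The discriminant of $T^3-3T+22/3$ is $-2^6\cdot21$, so $F$ has no real embedding. A finite extension of $F$ which does not contain $\sqrt7$ has only finitely many elements of height at most $3^{-6}$, while $F(\sqrt7)$ contains all $3$-power roots of $b$.

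For an example of odd degree, take $K=\Q(\cos\frac{2\pi}7)$ and $p=13$. We get a Galois extension $F/\Q$ with property (B) whose cubic extension $FK$ does not have it. The linear part of $\rho$ sends complex conjugation to $-1$, so again $F$ is totally imaginary.
\end{Example}

The small points which we constructed lie in a group of finite rank. Our last result shows that for such points the assumption on $V$ in Theorem \ref{galois} is necessary.

\begin{Proposition}\label{limit}
Let $F\subseteq F'$ be Galois extensions of a number field $k$ such that $\Delta=\Gal(F'/F)$ is finite. Let $U$ be small for $F'/F$, and assume that the numbers $\alpha$ in the definition can be chosen in a subgroup of $F'^*$ of finite rank. Then $\Delta$ acts on $U$ through an abelian quotient.
\end{Proposition}

\begin{proof}
The finite normal subgroup $\Delta$ of $\Gal(F'/k)$ has an open centralizer. So there is a number field $M$ with $k\subseteq M\subseteq F'$ such that $\Gal(F'/M)$ centralizes $\Delta$, and such that each of our numbers $\alpha$ has a power in $M$. For $g\in\Gal(F'/M)$ the quotient $g\alpha/\alpha$ is then a root of unity, and so it is fixed by every $\delta$ in the commutator subgroup $[\Delta,\Delta]$. As $g$ and $\delta$ commute, $g$ fixes $\delta\alpha/\alpha$. Thus $\delta\alpha/\alpha$ is an element of $M$ of height at most $2h(\alpha)$. If $h(\alpha)$ is small enough, it is a root of unity by Northcott's theorem. Hence $[\alpha]$ is fixed by $[\Delta,\Delta]$. So the subrepresentation $U^{[\Delta,\Delta]}$ is non-zero, and therefore equal to $U$.
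\end{proof}

We do not know whether a Galois extension of $\Q$ can lose property (B) after composition with a number field whose Galois group is non-abelian and simple.

\end{document}
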